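\documentclass[11pt,reqno,a4paper]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A short proof of the existence of ergodic invariant measures\\ for the stochastic Landau-Lifschitz-Gilbert equation in 1D}
\author{Claude}
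\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gussetti proved that the stochastic Landau-Lifschitz-Gilbert equation on a bounded interval generates a Feller semigroup on $H^1(D;\Sph)$ which has an ergodic invariant measure. Her proof of the Feller property uses rough paths. We give a short proof of the whole result by It\^o calculus. It rests on an elementary inequality: on sphere-valued maps the drift is one-sided Lipschitz in $H^1$, with a constant that depends on only one of its two arguments. The Feller property then follows from one application of It\^o's formula, without any moment bound. A second application gives tightness. No smallness of the noise or of the anisotropy is required.
\end{abstract}

\section{Introduction}

The magnetization of a ferromagnetic wire $D=(0,\ell)$ subject to thermal fluctuations is modelled by the stochastic Landau-Lifschitz-Gilbert (LLG) equation
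\begin{equation}\label{LLG}
\begin{gathered}
\mathrm du=\big[\lambda_1u\times u''-\lambda_2u\times(u\times u'')+F(u)\big]\dd t+\sum_{k=1}^m u\times h_k\circ\mathrm dB^k,\\
|u_t(x)|=1,\qquad u_t'(0)=u_t'(\ell)=0.
\end{gathered}
\end{equation}
Here $\lambda_1\in\R$, $\lambda_2>0$, primes denote derivatives in $x$, and $B^1,\dots,B^m$ are independent real Brownian motions. The term $F$ accounts for the anisotropy. The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
The coefficients $h_1,\dots,h_m$ belong to $H^1(D;\R^3)$. The map $F:\Sph\to\R^3$ is Lipschitz, and $F(y)\cdot y=0$ for all $y\in\Sph$.
\end{assumption}

This includes the setting of Gussetti \cite{G}. The two noises considered there are the case $m=1$, and the case $m=3$, $h_k=he_k$ with $h\in H^1(D;\R)$ and $(e_k)$ the standard basis of $\R^3$. The anisotropy there is
\[
F(y)=\lambda_1y\times(Ay+b)-\lambda_2y\times\big(y\times(Ay+b)\big),\qquad A\in\R^{3\times3},\ b\in\R^3 .
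\]

Well-posedness of one-dimensional stochastic LLG equations was established by Brze\'zniak, Goldys and Jegaraj \cite{BGJ}, by Brze\'zniak, Manna and Mukherjee \cite{BMM}, and, with rough paths, by Gussetti and Hocquet \cite{GHoc}. Invariant and ergodic measures were constructed in \cite{G} by the Krylov-Bogoliubov and Krein-Milman theorems. The hard step is the Feller property in $H^1$. It is derived in \cite{G,GHoc} from an $L^2$ stability estimate and a system of four rough equations for the tensor products of the difference of two solutions and its derivative. The system is closed by the sewing lemma and a rough Gronwall lemma. In \cite[Remark 4.5]{G} and in the survey \cite[Section 5]{HHN}, this step is described as out of reach of classical stochastic estimates. Gussetti and Hofmanov\'a \cite{GHof} later improved the moment bounds for stationary solutions of the isotropic equation, and refer to \cite{G} for the existence of the invariant measure. We know of no other proof. For related ferromagnetic models without the spherical constraint, invariant measures have been obtained by It\^o calculus in \cite{BGL,GST}.

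\paragraph{The main results.}
Let $(P_t)_t$ be the transition semigroup of \eqref{LLG} on $H^1(\Sph):=H^1(D;\Sph)$, with the strong topology of $H^1$. The following statement collects Theorems \ref{thm:feller}, \ref{thm:invariant} and \ref{thm:ergodic} and Proposition \ref{prop:moments}. It contains Theorems 4.3, 4.14 and 5.6 of \cite{G}.

\begin{theorem*}
The semigroup $(P_t)_t$ has the Feller property on $H^1(\Sph)$ and admits an ergodic invariant probability measure. Every invariant probability measure $\mu$ is concentrated on $H^2$ and satisfies
\[
\int\big(\|u\|_{H^1}^2+\|u\|_{H^2}\big)\,\mu(\mathrm du)\le C,
\]
with $C$ independent of $\mu$.
\end{theorem*}

The new ingredient is Lemma \ref{lem:onesided}. If $\A$ denotes the drift in \eqref{LLG}, it states that
\begin{equation}\label{eq:intro}
\langle\A(u)-\A(v),u-v\rangle_{H^1}\le C\big(1+\|v''\|_{L^2}^2\big)\|u-v\|_{H^1}^2
\end{equation}
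for sphere-valued $u,v\in H^2$ with Neumann boundary conditions. The obstacle identified in \cite{G} is that the coefficient in Gronwall's lemma is random, so the estimate does not close after taking expectations. We put this coefficient into an exponential weight before taking expectations. By \eqref{eq:intro}, the weight involves only the solution $v$, which stays fixed as $u_0\to v_0$. It is therefore enough that the weight is almost surely positive. This replaces all of the rough path analysis, the preliminary $L^2$ estimate, and the pathwise a priori bounds. For tightness, we observe that the dissipation $\|u\times u''\|_{L^2}^2$ itself has compact sublevel sets, so that no interpolation or fractional moments are needed.

The other ideas are not new. The exponential weight goes back to Schmalfuss \cite{S}. Inequalities of the form \eqref{eq:intro} are known as local monotonicity conditions \cite{MS,LR}, and Proposition \ref{prop:stability} is the uniqueness argument of \cite{LR}. Such conditions typically fail when derivatives enter the drift nonlinearly; see Agresti and Veraar \cite{AV}, who develop a general theory of continuous dependence without them. Here it is the spherical constraint that gives \eqref{eq:intro}. The use of $(u\times u')'=u\times u''$, the energy method for tightness, and the concluding Krylov-Bogoliubov and Krein-Milman arguments follow \cite{G}; Proposition \ref{prop:moments} should be compared with the bounds in \cite{GHof}. We do not reprove the pathwise Lipschitz estimate of \cite{G}, which is no longer needed, nor the separate results there on spatially constant noise.

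\paragraph{Organisation of the paper.}
Sections \ref{sec:notation} and \ref{sec:LLG} fix the setting. Section \ref{sec:invariant} contains the Feller property, the tightness estimate and the existence of an invariant measure. Section \ref{sec:ergodic} treats ergodic measures. Well-posedness is a starting point here, as it is in \cite{G}. Since the references above do not state it under exactly Assumption \ref{ass}, we prove it in the Appendix.

\section{Notations and setting}\label{sec:notation}

Function spaces consist of maps from $D$ to $\R^3$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $\|\cdot\|_\infty$ for the supremum norm. We set $\|y\|_{H^1}^2=\|y\|^2+\|y'\|^2$ and
\[
V:=\{y\in H^2:\ y'(0)=y'(\ell)=0\},\qquad \|y\|_V^2:=\|y\|_{H^1}^2+\|y''\|^2 .
\]
The set $H^1(\Sph)=\{u\in H^1:|u|\equiv1\}$ is closed in $H^1$, hence Polish. Let $V(\Sph):=V\cap H^1(\Sph)$. The constants $C,C_1,K$ depend only on $\ell,\lambda_1,\lambda_2,F$ and $(h_k)$, and $C$ may change from line to line. In one dimension $\|y\|_\infty\le C\|y\|_{H^1}$, so the linear operators
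\[
S_ky:=y\times h_k
\]
are bounded on $H^1$.

The process $B=(B^k)$ is a Brownian motion on a filtered probability space $(\Omega,\F,(\F_t)_t,\Prob)$ satisfying the usual conditions. We use It\^o's formula for the square of the norm in the Gelfand triple $V\subset H^1\subset L^2\cong V^*$, with duality $\langle y-y'',f\rangle$ between $y\in V$ and $f\in L^2$; see \cite{KR}, or \cite[Theorem 4.2.5]{PR} combined with stopping. It reads as follows. Let $y,f,\sigma_k$ be progressively measurable, with paths locally square integrable in $V$, $L^2$, $H^1$ respectively. Suppose that $y_0\in H^1$ and $\mathrm dy=f\dd t+\sum_k\sigma_k\dd B^k$. Then $y$ is continuous in $H^1$, and
\begin{align}
\mathrm d\|y\|_{H^1}^2&=\Big[2\langle y-y'',f\rangle+\sum_k\|\sigma_k\|_{H^1}^2\Big]\dd t+\mathrm dM,\label{eq:ito1}\\
\mathrm d\|y'\|^2&=\Big[-2\langle y'',f\rangle+\sum_k\|\sigma_k'\|^2\Big]\dd t+\mathrm d\widetilde M,\label{eq:ito2}
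\end{align}
where $M,\widetilde M$ are continuous local martingales starting at $0$. The second formula is the first minus It\^o's formula for $\|y\|^2$.

\section{The stochastic Landau-Lifschitz-Gilbert equation in one dimension}\label{sec:LLG}

For $u\in V(\Sph)$, let $\A(u):=\lambda_1u\times u''-\lambda_2u\times(u\times u'')+F(u)\in L^2$.

\begin{definition}\label{def:solution}
A \emph{solution} of \eqref{LLG} is an adapted process $u$ with paths in $C([0,\infty);H^1(\Sph))\cap L^2_{\rm loc}([0,\infty);V)$ which satisfies, in $L^2$, the It\^o equation
\begin{equation}\label{eq:itoform}
\mathrm du=\Big[\A(u)+\frac12\sum_kS_k^2u\Big]\dd t+\sum_kS_ku\dd B^k .
\end{equation}
\end{definition}

This is the Stratonovich solution, with which the rough path solution is identified in \cite[Section 3]{G}. Continuity in $H^1$ is no additional restriction, by the result quoted in Section \ref{sec:notation}.

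For each $\xi\in H^1(\Sph)$ there is a unique solution $u^\xi$ with $u_0^\xi=\xi$, and
\[
P_t\phi(\xi):=\E\big[\phi(u_t^\xi)\big]
\]
defines a Markov semigroup on the bounded Borel functions on $H^1(\Sph)$; see the Appendix. It is stochastically continuous because the paths are continuous. All the geometry we need is in the next lemma.

\begin{lemma}\label{lem:geometry}
Every $u\in V(\Sph)$ satisfies
\[
u\cdot u''=-|u'|^2\qquad\text{and}\qquad\|u'\|_\infty\le\ell^{1/2}\|u\times u''\| .
\]
\end{lemma}

\begin{proof}
Differentiating $|u|^2=1$ gives $u\cdot u'=0$, and then the first identity. The function $u\times u'$ has modulus $|u'|$, vanishes at $0$, and has derivative $u\times u''$. Hence $|u'(x)|\le\int_D|u\times u''|\dd x$.
\end{proof}

\section{Existence of an invariant measure}\label{sec:invariant}

\subsection{Feller property in the $H^1(\Sph)$-norm via It\^o calculus}

\begin{lemma}\label{lem:onesided}
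For all $u,v\in V(\Sph)$, with $z:=u-v$,
\[
\langle z-z'',\A(u)-\A(v)\rangle\le C\big(1+\|v''\|^2\big)\|z\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
Put $w:=u\times z''$, $a:=1+\|v''\|$ and $q:=\|z\|_{H^1}$. Since $u\times u''-v\times v''=w+z\times v''$ and $F$ is Lipschitz,
\[
\A(u)-\A(v)=\lambda_1w-\lambda_2u\times w+r,\qquad |r|\le C(1+|v''|)\,|z| .
\]
We have $z''\cdot w=0$, $z''\cdot(u\times w)=-|w|^2$ and $\|r\|\le Ca\|z\|_\infty$. Therefore
\begin{equation}\label{eq:step1}
\langle z-z'',\A(u)-\A(v)\rangle\le-\lambda_2\|w\|^2+Cq\|w\|+Caq^2+Ca\|z\|_\infty\|z''\| .
\end{equation}
The dissipation controls only the part of $z''$ orthogonal to $u$. The remaining part is given by Lemma \ref{lem:geometry}:
\[
u\cdot z''=u\cdot u''-v\cdot v''-z\cdot v''=-(u'+v')\cdot z'-z\cdot v'' .
\]
The same lemma and $u\times u''=w+u\times v''$ yield $\|u'\|_\infty+\|v'\|_\infty\le C(\|w\|+a)$. Thus
\[
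\|z''\|\le\|w\|+\|u\cdot z''\|\le\|w\|+Cq\|w\|+Caq .
\]
Multiply by $\|z\|_\infty$, using $\|z\|_\infty\le2$ for the middle term and $\|z\|_\infty\le Cq$ for the other two. This gives
\[
\|z\|_\infty\|z''\|\le Cq\|w\|+Caq^2 .
\]
So the right-hand side of \eqref{eq:step1} is at most $-\lambda_2\|w\|^2+Caq\|w\|+Ca^2q^2$, which is at most $Ca^2q^2$ by Young's inequality.
\end{proof}

\begin{proposition}\label{prop:stability}
There is a constant $C_1$ such that any two solutions $u,v$ and any bounded stopping time $\tau$ satisfy
\[
\E\big[e^{-\Lambda_\tau}\|u_\tau-v_\tau\|_{H^1}^2\big]\le\E\|u_0-v_0\|_{H^1}^2,
\qquad\text{where }\ \Lambda_t:=C_1\int_0^t\big(1+\|v_s''\|^2\big)\dd s .
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:ito1} to $z=u-v$. Since the $S_k$ are linear and bounded on $H^1$, Lemma \ref{lem:onesided} bounds the drift of $\|z\|_{H^1}^2$ by
\[
2\langle z-z'',\A(u)-\A(v)\rangle+\sum_k\Big(\langle z,S_k^2z\rangle_{H^1}+\|S_kz\|_{H^1}^2\Big)\le C_1\big(1+\|v''\|^2\big)\|z\|_{H^1}^2 .
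\]
Hence $e^{-\Lambda_t}\|z_t\|_{H^1}^2\le\|z_0\|_{H^1}^2+\int_0^te^{-\Lambda_s}\dd M_s$. Localise the martingale, take expectations, and apply Fatou's lemma.
\end{proof}

\begin{theorem}\label{thm:feller}
For every $t\ge0$, the operator $P_t$ maps $C_b(H^1(\Sph))$ into itself.
\end{theorem}

\begin{proof}
Let $\xi_n\to\xi$ in $H^1(\Sph)$. Proposition \ref{prop:stability} with $v=u^\xi$ shows that $e^{-\Lambda_t}\|u_t^{\xi_n}-u_t^\xi\|_{H^1}^2\to0$ in $L^1(\Omega)$. The random variable $\Lambda_t$ is almost surely finite and does not depend on $n$. Hence $u_t^{\xi_n}\to u_t^\xi$ in $H^1$ in probability, and $P_t\phi(\xi_n)\to P_t\phi(\xi)$ for every bounded continuous $\phi$.
\end{proof}

\subsection{Tightness in $H^1(\Sph)$ via the dissipation}

Define $\Psi:H^1(\Sph)\to[0,\infty]$ by $\Psi(u):=\|u\times u''\|^2$ for $u\in V(\Sph)$, and $\Psi(u):=\infty$ otherwise. By Lemma \ref{lem:geometry}, we have $|u''|\le|u\times u''|+|u'|^2$, and so
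\begin{equation}\label{eq:control}
\|u'\|^2\le\ell^2\,\Psi(u),\qquad\|u''\|\le\Psi(u)^{1/2}+\ell^{3/2}\,\Psi(u).
\end{equation}

\begin{lemma}\label{lem:compact}
For every $R>0$, the set $\{\Psi\le R\}$ is compact in $H^1(\Sph)$.
\end{lemma}

\begin{proof}
By \eqref{eq:control}, a sequence in this set is bounded in $V$. A subsequence $(u_n)$ therefore converges weakly in $V$, strongly in $H^1$ and uniformly, to some $u\in V(\Sph)$. Then $u_n\times u_n''\to u\times u''$ weakly in $L^2$, so $\Psi(u)\le R$.
\end{proof}

\begin{lemma}\label{lem:energy}
There is a constant $K$ such that every solution $u$ and every bounded stopping time $\tau$ satisfy
\[
\E\|u_\tau'\|^2+\lambda_2\,\E\int_0^\tau\Psi(u_t)\dd t\le\E\|u_0'\|^2+\lambda_2K\,\E\tau .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ito2} and an integration by parts, the drift of $\|u'\|^2$ equals
\begin{equation}\label{eq:drift}
-2\lambda_2\Psi(u)-2\langle u'',F(u)\rangle+\sum_k\Big(\langle u',(S_k^2u)'\rangle+\|(S_ku)'\|^2\Big).
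\end{equation}
As $F(u)$ is bounded and orthogonal to $u$, we have $|u''\cdot F(u)|\le C|u\times u''|$. Next fix $k$, write $h=h_k$, and put $p:=(S_ku)'=u'\times h+u\times h'$. Then $(S_k^2u)'=p\times h+(u\times h)\times h'$ and $u'\cdot(p\times h)=-p\cdot(u'\times h)$. The terms quadratic in $u'$ therefore cancel:
\[
u'\cdot(S_k^2u)'+|p|^2=p\cdot(u\times h')+u'\cdot\big((u\times h)\times h'\big)\le|h'|^2+2|h|\,|h'|\,|u'| .
\]
By Lemma \ref{lem:geometry} and Young's inequality, \eqref{eq:drift} is at most
\[
-2\lambda_2\Psi(u)+C\big(1+\Psi(u)^{1/2}\big)\le\lambda_2\big(K-\Psi(u)\big).
\]
Integrate in time, localise the martingale, take expectations, and apply Fatou's lemma.
\end{proof}

\subsection{Existence of an invariant measure}

For $\xi\in H^1(\Sph)$ and $T>0$, let $\mu_T^\xi:=\frac1T\int_0^T\Prob(u_t^\xi\in\cdot\,)\dd t$. Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:average}
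\int\Psi\dd\mu_T^\xi\le K+\frac{\|\xi'\|^2}{\lambda_2T}.
\end{equation}

\begin{theorem}\label{thm:invariant}
The semigroup $(P_t)_t$ has an invariant probability measure on $H^1(\Sph)$.
\end{theorem}

\begin{proof}
This is the Krylov-Bogoliubov argument. Fix $\xi$. By \eqref{eq:average}, Lemma \ref{lem:compact} and Markov's inequality, the family $(\mu_T^\xi)_{T\ge1}$ is tight. Let $\mu$ be a weak limit along a sequence $T\to\infty$. For $\phi\in C_b(H^1(\Sph))$, the semigroup property gives
\[
\Big|\int(P_t\phi-\phi)\dd\mu_T^\xi\Big|\le\frac{2t}{T}\sup|\phi| .
\]
Since $P_t\phi$ is continuous by Theorem \ref{thm:feller}, we obtain $\int P_t\phi\dd\mu=\int\phi\dd\mu$ in the limit.
\end{proof}

\section{Ergodic measures and stationary solutions}\label{sec:ergodic}

Let $\mathcal I$ be the set of invariant probability measures. A solution whose initial law lies in $\mathcal I$ is stationary, by the Markov property. The next bound applies to all such solutions.

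\begin{proposition}\label{prop:moments}
Every $\mu\in\mathcal I$ satisfies $\int\Psi\dd\mu\le K$. Consequently $\mu(V(\Sph))=1$ and
\[
\int\big(\|u\|_{H^1}^2+\|u\|_{H^2}\big)\,\mu(\mathrm du)\le C .
\]
\end{proposition}

\begin{proof}
We use a standard truncation. For $N,T>0$, invariance and \eqref{eq:average} give
\[
\int\min\{N,\Psi\}\dd\mu=\int\!\!\int\min\{N,\Psi\}\dd\mu_T^\xi\,\mu(\mathrm d\xi)\le\int\min\Big\{N,\ K+\frac{\|\xi'\|^2}{\lambda_2T}\Big\}\,\mu(\mathrm d\xi).
\]
Let $T\to\infty$ by dominated convergence, and then $N\to\infty$ by monotone convergence. The remaining assertions follow from \eqref{eq:control}.
\end{proof}

A measure $\mu\in\mathcal I$ is \emph{ergodic} if $\frac1T\int_0^TP_t\phi\dd t\to\int\phi\dd\mu$ in $L^2(\mu)$ as $T\to\infty$, for every $\phi\in L^2(\mu)$. For a stochastically continuous Markov semigroup on a Polish space, the ergodic measures are exactly the extreme points of $\mathcal I$ \cite[Proposition 3.2.7]{DPZ}.

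\begin{theorem}\label{thm:ergodic}
The semigroup $(P_t)_t$ has an ergodic invariant measure on $H^1(\Sph)$.
\end{theorem}

\begin{proof}
The set $\mathcal I$ is convex. It is nonempty by Theorem \ref{thm:invariant}, weakly closed by Theorem \ref{thm:feller}, and tight by Proposition \ref{prop:moments} and Lemma \ref{lem:compact}. By Prokhorov's theorem it is compact in the locally convex space of finite signed measures, equipped with the topology induced by $C_b(H^1(\Sph))$. By the Krein-Milman theorem it has an extreme point.
\end{proof}

\section{Appendix: well-posedness}

We verify the facts recalled in Section \ref{sec:LLG}, by a routine truncation. Proposition \ref{prop:stability} and Lemma \ref{lem:energy} may be used here: they are a priori estimates, and their proofs use the equation only on $[0,\tau]$.

\subsection{Existence and uniqueness}

We need the following special case of \cite[Theorem 1.1]{LR}, with $\alpha=\beta=2$ and $p=4$ in the notation of that paper. Let $\B:V\to L^2$ be continuous. Suppose that for some $c,L>0$ and all $u,v\in V$, with $z=u-v$,
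\begin{equation}\label{eq:LR}
\begin{gathered}
\langle z-z'',\B(u)-\B(v)\rangle\le-c\|z\|_V^2+L\big(1+\|v\|_V^2\big)\|z\|_{H^1}^2,\\
\|\B(u)\|\le L\big(1+\|u\|_V\big)\big(1+\|u\|_{H^1}\big).
\end{gathered}
\end{equation}
(The coercivity hypothesis of \cite{LR} follows by taking $v=0$.) Then, for every bounded $\F_0$-measurable initial datum in $H^1$, the equation $\mathrm du=\B(u)\dd t+\sum_kS_ku\dd B^k$ has a unique adapted solution with paths in $C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);V)$.

\begin{proposition}
For every $\F_0$-measurable random variable $u^0$ with values in $H^1(\Sph)$, equation \eqref{LLG} has a unique solution with $u_0=u^0$.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:stability}. For existence we may assume that $u^0$ is bounded in $H^1$, by gluing over the events $\{j\le\|u^0\|_{H^1}<j+1\}$.

\emph{Truncation.} Extend $F$ to $\R^3$ by $F(y)=|y|F(y/|y|)$ and $F(0)=0$. The extension is Lipschitz and satisfies $F(y)\cdot y=0$. Let $\pi$ be the nearest point projection of $\R^3$ onto its closed unit ball, and $\rho_n$ that of $L^2$ onto its closed ball of radius $n$. Both are $1$-Lipschitz. For $u\in V$ set
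\[
N_n(u):=\big(u'\cdot\rho_n(u')\big)\pi(u),\qquad
\B_n(u):=\lambda_2u''+\lambda_1u\times u''+\lambda_2N_n(u)+F(u)+\frac12\sum_kS_k^2u .
\]
If $u\in V(\Sph)$ and $\|u'\|\le n$, then $\B_n(u)$ is the drift in \eqref{eq:itoform}, because $-u\times(u\times u'')=u''+|u'|^2u$ by Lemma \ref{lem:geometry}. Changing one factor at a time, we find
\[
\|N_n(u)-N_n(v)\|\le n\|z'\|_\infty+\|v'\|_\infty\big(\|z'\|+n\|z\|_\infty\big).
\]
Moreover $\|z'\|_\infty^2\le2\|z'\|\,\|z''\|$, and
\[
\langle z-z'',u\times u''-v\times v''\rangle=\langle z,v\times z''\rangle-\langle z'',z\times v''\rangle .
\]
Hence, for a constant $L_n$,
\[
\langle z-z'',\B_n(u)-\B_n(v)\rangle\le-\lambda_2\|z''\|^2+L_n\|z\|_V\Big(\|z\|_V^{1/2}\|z\|_{H^1}^{1/2}+\big(1+\|v\|_V\big)\|z\|_{H^1}\Big).
\]
Young's inequality gives the first condition in \eqref{eq:LR}. The second follows from $\|N_n(u)\|\le n\|u'\|_\infty$, and continuity of $\B_n$ is clear. Let $u^n$ be the solution with drift $\B_n$ and initial datum $u^0$, and let $\tau_n:=\inf\{t:\|(u_t^n)'\|\ge n\}$.

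\emph{The constraint.} Write $u=u^n$ and $\varphi=|u|^2-1$, and apply It\^o's formula at almost every $x\in D$. The noise terms cancel, since $u\cdot S_ku=0$ and $u\cdot S_k^2u=-|S_ku|^2$. On $[0,\tau_n]$ we are left with
\[
\partial_t\varphi=\lambda_2\varphi''+2\lambda_2|u'|^2\big(u\cdot\pi(u)-1\big),\qquad\varphi'|_{\partial D}=0,\qquad\varphi_0=0 .
\]
As $|u\cdot\pi(u)-1|\le|\varphi|$, it follows that $\frac{\mathrm d}{\mathrm dt}\|\varphi\|^2\le4\lambda_2\|u'\|_\infty^2\|\varphi\|^2$. The coefficient is locally integrable in time, so $\varphi=0$ by Gronwall's lemma. Thus $u^n$ solves \eqref{LLG} on $[0,\tau_n]$.

\emph{Removal of the truncation.} By Proposition \ref{prop:stability}, $u^n$ and $u^{n+1}$ agree up to $\tau_n\wedge\tau_{n+1}$, whence $\tau_n\le\tau_{n+1}$. Lemma \ref{lem:energy} with $\tau=T\wedge\tau_n$ gives
\[
n^2\,\Prob(\tau_n\le T)\le\E\|(u^0)'\|^2+\lambda_2KT .
\]
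So $\tau_n\to\infty$ almost surely, and the $u^n$ combine to a global solution.
\end{proof}

\subsection{The Markov property}

For deterministic $\xi$, the construction can be carried out in the augmented filtration of $B$. Thus $u^\xi$ is a measurable function of $B$, and $P_t$ does not depend on the probability space.

Let $u$ be any solution and fix $s\ge0$. Then $u_{s+\cdot}$ is a solution for the Brownian motion $B_{s+\cdot}-B_s$ and the filtration $(\F_{s+t})_t$. Choose $\F_s$-measurable variables $\xi_n$, each taking countably many values in $H^1(\Sph)$, with $\|\xi_n-u_s\|_{H^1}\le1/n$. Let $v^n$ be the solution started at $\xi_n$ and driven by $B_{s+\cdot}-B_s$. It is obtained by gluing solutions with deterministic data, which are independent of $\F_s$. Hence
\[
\E\big[\phi(v_t^n)\,\big|\,\F_s\big]=P_t\phi(\xi_n),\qquad\phi\in C_b(H^1(\Sph)).
\]
By Proposition \ref{prop:stability} with $v=u_{s+\cdot}$, we have $v_t^n\to u_{s+t}$ in probability. The function $P_t\phi$ is continuous by Theorem \ref{thm:feller}, whose proof does not use the Markov property. Therefore $\E[\phi(u_{s+t})\,|\,\F_s]=P_t\phi(u_s)$. A monotone class argument extends this identity, and the measurability of $P_t\phi$, to bounded Borel $\phi$.

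\end{document}
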